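\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}

\title[Stationary hot spots and time trace data]{On stationary hot spots and the identification of a convex domain from time trace data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35K05, 35B06, 35R30; Secondary: 35B38, 52A20.}
\keywords{Heat equation, stationary hot spot, Chamberland--Siegel conjecture, time trace data, heat content}

\begin{document}

\begin{abstract}
We consider a convex heat conductor in $\R^n$ with initial temperature one and boundary temperature zero. Chamberland and Siegel conjectured in 1997 that its hottest point can stay at rest only if the conductor is invariant under an essential group of orthogonal transformations. We show that this is false in every dimension $n\ge4$, even for strictly convex domains with real analytic boundary that are arbitrarily close to a ball. The Laplace transform reduces the question to the vanishing of a sequence of residues. For certain bodies of revolution these vanish because of a symmetry of the meridian section that the body itself does not have. The same mechanism yields non-congruent analytic convex domains with identical heat content and identical temperature history at the hot spot. Dimensions two and three remain open.
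\end{abstract}

\maketitle

\section{Introduction}

A sensor inside a body records a function of time, and one would like to know what this record says about the shape of the body. A basic experiment is to heat the body uniformly and let it cool through its boundary. The hottest point then usually drifts. If it does not move at all, it is natural to suspect that a symmetry holds it in place.

We first describe the model and then the two questions about it that we answer.

\subsubsection*{The model}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $u$ solve
\begin{equation}\label{eqn:heat}
u_t-\triangle u=0\ \text{ in }\Omega\times(0,\infty),\qquad
u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=1 .
\end{equation}
For each $t>0$ the function $u(\cdot,t)$ has exactly one maximum point, the \emph{hot spot}; see Section~\ref{sec:hot}. The hot spot is called \emph{stationary} if it does not depend on $t$. In that case we place it at the origin.

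A subgroup of $O(n)$ is called \emph{essential} if no nonzero vector is fixed by all of its elements. If $\Omega$ is invariant under such a group, then the unique hot spot is fixed by the group, so it stays at the origin.

\subsubsection*{The inverse problems}
Klamkin \cite{Klamkin} conjectured that a stationary hot spot forces central symmetry. Gulliver and Willms \cite{GW} and Kawohl \cite{Kawohl} refuted this, the equilateral triangle being a counterexample. The conjecture was then revised as follows.

\begin{conjecture}[Chamberland and Siegel \cite{CS}]
If the origin is a stationary hot spot of a bounded convex domain $\Omega\subset\R^n$, then $\Omega$ is invariant under an essential subgroup of $O(n)$.
\end{conjecture}

Magnanini and Sakaguchi characterised stationary critical points by a balance law \cite{MS97}. They confirmed the conjecture for triangles and convex quadrangles \cite{MS04}, and for pentagons and hexagons all of whose sides touch the inscribed circle \cite{MS08}. A survey is given in \cite{Magnanini}. To our knowledge no counterexample was known in any dimension.

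The second question is whether $\Omega$ is determined up to congruence by the time traces
\begin{equation}\label{eqn:data}
g(t)=u(0,t),\qquad H(t)=\int_\Omega u(x,t)\,dx,\qquad t>0 .
\end{equation}
The function $H$ is the heat content. Its relation to the Dirichlet spectrum is studied in \cite{McM,BDK}, and it is known to determine a triangle among triangles \cite{MMc}. We do not know of an earlier pair of non-congruent convex domains with the same heat content.

We answer both questions in the negative for all $n\ge4$. The simplest counterexample to the conjecture is the body in $\R^4$ obtained by revolving a regular pentagon about one of its axes. The simplest pair with equal data \eqref{eqn:data} is obtained by revolving a square about a midline and about a diagonal. Theorems~\ref{th:CS} and~\ref{th:nonuniq} give strictly convex analytic examples in every dimension $n\ge4$. Our method does not apply for $n=2,3$.

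Our residue criterion resembles an argument of Kaltenbacher and Rundell \cite[Section 3]{KR} for the linearised Westervelt equation, which has an antecedent in \cite{Pierce}. The Laplace transform of a time trace has different poles for different eigenvalues, so each residue isolates the contribution of one eigenspace. In \cite{KR} this gives injectivity, provided the eigenfunctions satisfy a rank condition at the sensors. Here the residues describe exactly what the sensor sees, and we give domains on which all of them vanish or coincide.

Section~\ref{sec:forward} derives the residue criterion and relates the residues of a body of revolution to its meridian section. Section~\ref{sec:main} evaluates them and proves the main results. Section~\ref{sec:examples} contains explicit examples.

We mention that the substitution used in Section~\ref{sec:reduction} is classical. It belongs to generalised axially symmetric potential theory \cite{Weinstein}, and it is the rank one case of Harish-Chandra's formula for the radial part of the Laplacian \cite{HC}. Karp \cite{Karp} used it to build quadrature domains in $\R^4$ from planar ones. What we add is that rotations of the meridian section, which move the axis and are not symmetries of the body, still control the traces of \eqref{eqn:heat}.

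\section{Analysis of the forward problem}\label{sec:forward}

For a bounded open set $U$ let $\A_U$ be the operator $-\triangle$ with Dirichlet conditions, defined by its quadratic form on $H^1_0(U)$. Let $\Pi^U_\lambda$ be the orthogonal projection onto $\ker(\A_U-\lambda)$, so that $\Pi_\lambda^U=0$ unless $\lambda$ is an eigenvalue. This projection commutes with complex conjugation and with every isometry of $U$. Its range consists of functions that are smooth in $U$.

\subsection{Time traces and their poles}
Put $\phi_\lambda=\Pi_\lambda^\Omega1$. The solution of \eqref{eqn:heat} is
\begin{equation}\label{eqn:series}
u(x,t)=\sum_\lambda e^{-\lambda t}\phi_\lambda(x),
\end{equation}
where the sum runs over the distinct eigenvalues. We have $\|\phi_\lambda\|_{L^2}\le|\Omega|^{1/2}$ and $\triangle^k\phi_\lambda=(-\lambda)^k\phi_\lambda$. By interior elliptic estimates, each derivative of $\phi_\lambda$ is therefore bounded on compact subsets of $\Omega$ by a polynomial in $\lambda$. The number of eigenvalues below $\Lambda$ is $O(\Lambda^{n/2})$, so \eqref{eqn:series} may be differentiated term by term for $t>0$.

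Let $\ell$ be one of the observations $\ell(\phi)=\partial^\alpha\phi(x_0)$, with $x_0\in\Omega$, or $\ell(\phi)=\int_\Omega\phi\,dx$. The trace $\ell(u(\cdot,t))$ is analytic for $t>0$. For $t_0>0$ and $\operatorname{Re}s>0$,
\[
\int_0^\infty e^{-st}\,\ell\bigl(u(\cdot,t_0+t)\bigr)\,dt
=\sum_\lambda\frac{e^{-\lambda t_0}\,\ell(\phi_\lambda)}{s+\lambda}.
\]
The right hand side is meromorphic in $\mathbb{C}$, and its residue at $s=-\lambda$ is $e^{-\lambda t_0}\ell(\phi_\lambda)$. Together with \eqref{eqn:series} this gives the following.

\begin{proposition}\label{prop:residues}
The trace $\ell(u(\cdot,t))$ vanishes on a time interval if and only if $\ell(\phi_\lambda)=0$ for all $\lambda$. Two domains produce the same trace on a time interval if and only if they produce the same function $\lambda\mapsto\ell(\phi_\lambda)$.
\end{proposition}

\subsection{Hot spots}\label{sec:hot}
We use the theorem of Brascamp and Lieb \cite{BL} that the Dirichlet heat flow in a bounded convex domain preserves log-concavity. It shows that $\log u(\cdot,t)$ is concave, so every critical point of $u(\cdot,t)$ is a global maximum and the maximum points form a convex set.

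The function $u(\cdot,t)$ is positive and real analytic in $\Omega$. It tends to zero at $\partial\Omega$, since convex domains satisfy an exterior cone condition. If the set of maximum points contained a segment, then $u(\cdot,t)$ would be a positive constant on the whole chord through that segment, which is impossible. Thus $u(\cdot,t)$ has exactly one critical point, the hot spot. Applying Proposition~\ref{prop:residues} to $\ell(\phi)=\partial_j\phi(0)$ we obtain

\begin{proposition}\label{prop:criterion}
Let $\Omega$ be a bounded convex domain containing the origin. The origin is a stationary hot spot if and only if $\nabla\phi_\lambda(0)=0$ for all $\lambda$.
\end{proposition}

Criteria of this type are familiar in the literature on hot spots; compare \cite{CS,MS97,MS04}.

\subsection{Reduction to the meridian section}\label{sec:reduction}
From now on $n\ge4$. We write
\[
x=(\xi,z,\eta)\in\R^3\times\R\times\R^{n-4},\qquad
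(y,z,\eta)\in\R\times\R\times\R^{n-4}=\R^{n-2},
\]
where $\eta$ is absent if $n=4$. The unit vector in the $z$ direction is denoted by $\e$. For a bounded open set $D\subset\R^{n-2}$ that is invariant under $y\mapsto-y$, define the body of revolution
\[
\Omega(D)=\{(\xi,z,\eta)\,:\,(|\xi|,z,\eta)\in D\}.
\]
Suppose that $D$ is convex. Then $(y,z,\eta)\in D$ and $|y'|\le|y|$ imply $(y',z,\eta)\in D$. The triangle inequality for $|\xi|$ therefore shows that $\Omega(D)$ is convex.

Call a function on $\Omega(D)$ \emph{axial} if it is invariant under the action of $O(3)$ on $\xi$. For such a function put
\[
(T\phi)(y,z,\eta)=y\,\phi\bigl((y,0,0),z,\eta\bigr).
\]

\begin{lemma}\label{lem:reduction}
Let $\Omega=\Omega(D)$. Then $\phi_\lambda$ is axial, and
\begin{equation}\label{eqn:reduction}
T\phi_\lambda=\Pi^D_\lambda y\ \text{ in }D,\qquad
\int_\Omega\phi_\lambda\,dx=2\pi\,\|\Pi^D_\lambda y\|_{L^2(D)}^2 .
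\end{equation}
\end{lemma}

\begin{proof}
Polar coordinates in $\xi$ give $\|\phi\|^2_{L^2(\Omega)}=2\pi\|T\phi\|^2_{L^2(D)}$. Hence $\sqrt{2\pi}\,T$ is unitary from the axial functions in $L^2(\Omega)$ onto the functions in $L^2(D)$ that are odd in $y$. These two subspaces reduce $\A_\Omega$ and $\A_D$, respectively.

Clearly $T$ maps axial functions in $C_c^\infty(\Omega)$ to odd functions in $C_c^\infty(D)$. It maps onto them: if $v\in C_c^\infty(D)$ is odd, then $v/y$ is smooth and even in $y$, hence a smooth function of $(y^2,z,\eta)$ by Whitney's theorem \cite{Whitney}. On these test functions $T\triangle=\triangle T$, because
\[
\partial_y^2+\tfrac2y\,\partial_y=\tfrac1y\,\partial_y^2\,y .
\]
Integration by parts now gives $\|\nabla\phi\|^2_{L^2(\Omega)}=2\pi\|\nabla T\phi\|^2_{L^2(D)}$ for axial test functions $\phi$.

Averaging over $O(3)$ shows that the axial test functions are dense in the axial part of $H_0^1(\Omega)$. Likewise the odd test functions are dense in the odd part of $H_0^1(D)$. So $\sqrt{2\pi}\,T$ identifies the two closed quadratic forms, and therefore
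\[
T\,\Pi_\lambda^\Omega=\Pi_\lambda^D\,T\quad\text{on axial functions.}
\]
The constant $1$ is axial and $T1=y$. This proves the first identity in \eqref{eqn:reduction}, which holds pointwise since both sides are smooth. The second follows from $\int_\Omega\phi_\lambda\,dx=\|\phi_\lambda\|^2_{L^2(\Omega)}$.
\end{proof}

The residues of $\Omega$ are thus governed by the ordinary Dirichlet Laplacian of $D$, applied to a linear function. The axis of revolution enters only through the choice of this function.

\section{Stationarity and non-uniqueness}\label{sec:main}

Write $\zeta=z+iy$ and let $N\ge4$ be an integer. We say that $D\subset\R^{n-2}$ is \emph{$N$-symmetric} if it is nonempty, bounded, open, convex and invariant under the three maps
\begin{equation}\label{eqn:sym}
\zeta\mapsto\bar\zeta,\qquad \zeta\mapsto e^{2\pi i/N}\zeta,\qquad \eta\mapsto-\eta .
\end{equation}
Such a set contains the origin, which is the barycentre of every orbit of the group generated by these maps.

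\subsection{Evaluation of the residues}
Let $D$ be $N$-symmetric and $\Omega=\Omega(D)$. Put $w_\lambda=\Pi^D_\lambda\zeta$. Since $\Pi_\lambda^D$ commutes with the maps \eqref{eqn:sym} and with complex conjugation,
\begin{equation}\label{eqn:equiv}
w_\lambda(e^{2\pi i/N}\zeta,\eta)=e^{2\pi i/N}w_\lambda(\zeta,\eta),\qquad
w_\lambda(\bar\zeta,\eta)=\overline{w_\lambda(\zeta,\eta)} .
\end{equation}
Moreover, Lemma~\ref{lem:reduction} gives
\begin{equation}\label{eqn:Imw}
T\phi_\lambda=\operatorname{Im}w_\lambda .
\end{equation}

Consider the Taylor expansion of $w_\lambda(\cdot,0)$ at $\zeta=0$. By the first identity in \eqref{eqn:equiv}, a monomial $\zeta^a\bar\zeta^b$ can occur only if $a-b\equiv1$ modulo $N$. When $a+b\le N-2$, this forces $a-b=1$. The Taylor polynomial of degree $N-2$ therefore has the form
\begin{equation}\label{eqn:q}
\zeta\,q_\lambda(|\zeta|^2)
\end{equation}
with a polynomial $q_\lambda$. By the second identity in \eqref{eqn:equiv}, $q_\lambda$ has real coefficients.

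We take imaginary parts in \eqref{eqn:q} and use \eqref{eqn:Imw}. This shows that the Taylor polynomial of degree $N-3$ of the function $(y,z)\mapsto\phi_\lambda((y,0,0),z,0)$ is $q_\lambda(y^2+z^2)$. Since $\phi_\lambda$ is axial, it follows that
\begin{equation}\label{eqn:round}
\phi_\lambda(\xi,z,0)=q_\lambda(|\xi|^2+z^2)+O\bigl((|\xi|+|z|)^{N-2}\bigr).
\end{equation}
As $N\ge4$, the first derivatives of $\phi_\lambda$ with respect to $\xi$ and $z$ vanish at the origin. So do those with respect to $\eta$, because $\phi_\lambda$ is even in $\eta$.

Next, the change of variables $\zeta\mapsto e^{2\pi i/N}\zeta$ multiplies $\int_D w_\lambda^2$ by $e^{4\pi i/N}\ne1$, so this integral is zero. Hence $\|\operatorname{Im}w_\lambda\|^2=\frac12\|w_\lambda\|^2$ in $L^2(D)$, and \eqref{eqn:reduction} becomes
\begin{equation}\label{eqn:mass}
\int_\Omega\phi_\lambda\,dx=\pi\,\|w_\lambda\|^2_{L^2(D)} .
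\end{equation}

Finally, let $D'$ be the image of $D$ under $\zeta\mapsto e^{i\pi/N}\zeta$. The set $D$ is symmetric in the lines $\arg\zeta\in\frac\pi N\mathbb{Z}$, so $D'$ is again $N$-symmetric. The function corresponding to $w_\lambda$ on $D'$ is
\[
w_\lambda'(\zeta,\eta)=e^{i\pi/N}w_\lambda(e^{-i\pi/N}\zeta,\eta).
\]
It has the same $L^2$ norm as $w_\lambda$ and the same Taylor polynomial \eqref{eqn:q}. We have shown

\begin{proposition}\label{prop:values}
Let $N\ge4$ and let $D$ be $N$-symmetric. For every $\lambda$, the function $\phi_\lambda$ of $\Omega(D)$ satisfies $\nabla\phi_\lambda(0)=0$ and \eqref{eqn:round}. The polynomial $q_\lambda$, the value $\phi_\lambda(0)=q_\lambda(0)$ and the integral \eqref{eqn:mass} are the same for $\Omega(D)$ and $\Omega(D')$.
\end{proposition}

Combining this with Propositions~\ref{prop:residues} and~\ref{prop:criterion}, and with the termwise differentiation of \eqref{eqn:series}, we obtain

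\begin{theorem}\label{th:stationary}
Let $n\ge4$, $N\ge4$, and let $D\subset\R^{n-2}$ be $N$-symmetric.
\begin{enumerate}
\item[(a)] The origin is a stationary hot spot of the convex domain $\Omega(D)$.
\item[(b)] The domains $\Omega(D)$ and $\Omega(D')$ produce the same data \eqref{eqn:data}.
\item[(c)] If $n=4$, then for every $t>0$ the Taylor polynomial of degree $N-3$ of $u(\cdot,t)$ at the origin is radial, and it is the same for both domains.
\end{enumerate}
\end{theorem}

\subsection{Symmetries of the body}
It remains to check that the rotation in \eqref{eqn:sym} leaves no trace in the symmetry group of $\Omega(D)$. An isometry between two convex domains maps hot spot to hot spot. By Theorem~\ref{th:stationary}(a), any isometry between two of our domains thus fixes the origin and belongs to $O(n)$. In dimension four these isometries can be described completely.

\begin{lemma}\label{lem:isom}
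Let $n=4$ and let $D_1,D_2$ be $N$-symmetric, where $D_1$ is not a disc. Suppose that $G\in O(4)$ maps $\Omega(D_1)$ onto $\Omega(D_2)$. Then either $G\e=\e$ and $D_2=D_1$, or $G\e=-\e$ and $D_2=-D_1$.
\end{lemma}

\begin{proof}
The radial function of $\Omega(D_j)$ on the unit sphere has the form $\omega\mapsto f_j(\omega\cdot\e)$, with $f_j$ continuous on $[-1,1]$. The hypothesis says that
\[
f_2(\omega\cdot\e)=f_1(\omega\cdot G\e)\quad\text{for all }|\omega|=1 .
\]
If $G\e=\pm\e$, this gives $D_2=\pm D_1$.

Otherwise the points $(a,b)=(\omega\cdot\e,\omega\cdot G\e)$ fill a nondegenerate ellipse, whose interior projects onto the interval $-1<b<1$. On this ellipse $f_2(a)=f_1(b)$. Keeping $a$ fixed and varying $b$, we see that $f_1$ is locally constant on $(-1,1)$. Then $f_1$ is constant and $D_1$ is a disc, a contradiction.
\end{proof}

For general $n\ge4$ we use an explicit family. The function
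\[
h(x)=\operatorname{Re}\,(z+i|\xi|)^N=\sum_{2j\le N}(-1)^j\binom N{2j}z^{N-2j}|\xi|^{2j}
\]
is a polynomial on $\R^n$. For $0<|\varepsilon|<\varepsilon_N:=\dfrac{2^{3-N}}{N(N-1)}$ let
\begin{equation}\label{eqn:family}
\Omega_\varepsilon=\{x\in\R^n\,:\,|x|<2,\ |x|^2-\varepsilon h(x)<1\}.
\end{equation}

Put $y=|\xi|$. For $y\neq0$, the eigenvalues of the Hessian of $h$ are
\[
\pm N(N-1)|\zeta|^{N-2},\qquad -\frac{N}{y}\operatorname{Im}\zeta^{N-1}\ \text{ (twice)},
\]
together with zeros. Since $|\operatorname{Im}\zeta^{N-1}|\le(N-1)\,y\,|\zeta|^{N-2}$, all of them are at most $N(N-1)|x|^{N-2}$ in modulus. By continuity this bound also holds for $y=0$. So $|x|^2-\varepsilon h$ has a positive definite Hessian on $|x|\le2$. It has its minimum $0$ at the origin, and on $|x|=2$ it is at least $4-\varepsilon_N2^N>1$. Consequently $\Omega_\varepsilon$ is convex, and its boundary is real analytic with positive principal curvatures. The boundary converges smoothly to the unit sphere as $\varepsilon\to0$.

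We have $\Omega_\varepsilon=\Omega(D_\varepsilon)$, where $D_\varepsilon$ is the part of
\[
\{|\zeta|^2+|\eta|^2-\varepsilon\operatorname{Re}\zeta^N<1\}
\]
inside the ball of radius two. This set is $N$-symmetric, and $D_\varepsilon'=D_{-\varepsilon}$.

Let $Z_\varepsilon$ be the set of points of $\partial\Omega_\varepsilon$ that are farthest from the origin. The function $\rho^2-|\varepsilon|\rho^N$ is strictly increasing on $[0,2]$ and takes the value $1$ at a single point $\rho_*$. Since $|h(x)|\le|x|^N$, every $x\in\partial\Omega_\varepsilon$ satisfies
\[
|x|^2-|\varepsilon|\,|x|^N\le1,
\]
with equality exactly when $\varepsilon h(x)=|\varepsilon|\,|x|^N$. Therefore
\[
Z_\varepsilon=\{(\xi,z,0)\,:\,(z+i|\xi|)^N=\operatorname{sgn}(\varepsilon)\,\rho_*^N\}.
\]
Each root of $\zeta^N=\operatorname{sgn}(\varepsilon)\rho_*^N$ in the open upper half plane contributes a two-dimensional sphere to $Z_\varepsilon$. Each real root contributes an isolated point on the line $\R\e$.

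Let $N$ be odd. Then there is exactly one real root. An orthogonal symmetry of $\Omega_\varepsilon$ preserves $Z_\varepsilon$, so it fixes the unique isolated point and hence fixes $\e$. Together with Theorem~\ref{th:stationary} and Lemma~\ref{lem:isom} this proves our main result.

\begin{theorem}\label{th:CS}
The Chamberland--Siegel conjecture is false in every dimension $n\ge4$. More precisely, let $N\ge5$ be odd and let $\Omega$ be either
\begin{enumerate}
\item[(i)] the strictly convex analytic domain $\Omega_\varepsilon\subset\R^n$ with $0<|\varepsilon|<\varepsilon_N$, or
\item[(ii)] the domain $\Omega(D)\subset\R^4$, where $D$ is any $N$-symmetric planar set with $D\ne-D$.
\end{enumerate}
Then the origin is a stationary hot spot of $\Omega$, but every isometry of $\Omega$ fixes the line $\R\e$ pointwise. In particular, $\Omega$ is not invariant under any essential group.
\end{theorem}

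Now let $N$ be even and $\varepsilon>0$. Then $Z_\varepsilon$ has two isolated points and $Z_{-\varepsilon}$ has none, so $\Omega_\varepsilon$ and $\Omega_{-\varepsilon}$ are not congruent. For $n=4$ and any $N$-symmetric $D$ we have $-D=D$. Lemma~\ref{lem:isom} then shows that $\Omega(D)$ and $\Omega(D')$ are congruent only if $D'=D$. Theorem~\ref{th:stationary}(b) gives

\begin{theorem}\label{th:nonuniq}
Let $N\ge4$ be even, and consider either
\begin{enumerate}
\item[(i)] the strictly convex analytic domains $\Omega_\varepsilon,\Omega_{-\varepsilon}\subset\R^n$, with $n\ge4$ and $0<\varepsilon<\varepsilon_N$, or
\item[(ii)] the domains $\Omega(D),\Omega(D')\subset\R^4$, where $D$ is any $N$-symmetric planar set with $D'\ne D$.
\end{enumerate}
The two domains are not congruent. Both have a stationary hot spot at the origin, and for all $t>0$ they have the same temperature $g(t)$ there and the same heat content $H(t)$.
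\end{theorem}

In particular, the two domains have the same volume $H(0+)$, the same torsional rigidity $\int_0^\infty H\,dt$, and the same first Dirichlet eigenvalue $-\lim_{t\to\infty}t^{-1}\log H(t)$.

\begin{remark}
The odd number $N$ can be arbitrarily large. By Theorem~\ref{th:stationary}(c), the conjecture therefore remains false in $\R^4$ even if one assumes that, at all times, the temperature is radial about the hot spot up to any prescribed finite order.
\end{remark}

\begin{remark}
Proposition~\ref{prop:values} concerns only the residues, so it also applies to other evolutions. Consider the strongly damped wave equation of \cite{KR} with a spatially uniform source,
\[
p_{tt}+c^2\A_\Omega p+b\,\A_\Omega p_t=\psi(t),\qquad p(0)=p_t(0)=0,
\]
where $c>0$, $b\ge0$ and $\psi$ is locally integrable. Then $p=\sum_\lambda a_\lambda(t)\phi_\lambda$ in $L^2(\Omega)$. The coefficients $a_\lambda$ solve ordinary differential equations that do not involve $\Omega$, and the energy estimate gives $|a_\lambda(t)|\le t\int_0^t|\psi|$.

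Let $B\subset\Omega$ be a ball centred at the origin. Expansion in spherical harmonics shows that $\int_B\phi_\lambda\,dx$ and $\int_Bx\,\phi_\lambda\,dx$ are multiples of $\phi_\lambda(0)$ and $\nabla\phi_\lambda(0)$, with factors depending only on $B$ and $\lambda$. Hence $\int_Bx\,p\,dx=0$ at all times for the domains of Theorem~\ref{th:CS}. The pairs in Theorem~\ref{th:nonuniq} give the same traces $\int_Bp\,dx$ and $\int_\Omega p\,dx$, whatever $\psi$ is.
\end{remark}

\begin{remark}
If $\xi$ ranges over $\R^k$ instead of $\R^3$, multiplication by $y^{(k-1)/2}$ turns the Laplacian on axial functions into
\[
\triangle-\frac{(k-1)(k-3)}{4y^2}.
\]
The last term breaks the rotational symmetry in $\zeta$ unless $k=1$ or $k=3$. For $k=1$ the section is the body itself. This is why the construction starts in dimension $3+1$. The conjecture for $n=2$ and $n=3$ is not decided here.
\end{remark}

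\section{Examples}\label{sec:examples}

\subsection{A revolved pentagon}
Let $D$ be the regular pentagon with vertices $\zeta=e^{2\pi ik/5}$. Then $\Omega(D)\subset\R^4$ is the set of points $(\xi,z)$ with
\[
-z<\cos\tfrac\pi5,\qquad
z\cos\tfrac\pi5+|\xi|\sin\tfrac\pi5<\cos\tfrac\pi5,\qquad
-z\cos\tfrac{2\pi}5+|\xi|\sin\tfrac{2\pi}5<\cos\tfrac\pi5 .
\]
This is a cone standing on a frustum with a flat base. No symmetry exchanges its apex and its base, yet its hot spot never moves along the axis.

\subsection{A quintic}
For $N=5$ we have $\varepsilon_5=1/80$. The choice $\varepsilon=1/100$ in \eqref{eqn:family} gives, in every dimension $n\ge4$, the analytic counterexample
\[
\Bigl\{|x|<2\,:\ |x|^2-\tfrac1{100}\bigl(z^5-10z^3|\xi|^2+5z|\xi|^4\bigr)<1\Bigr\}.
\]

\subsection{A cylinder and a double cone}
Let $D=(-1,1)^2$ and $N=4$. Then
\[
\Omega(D)=\{|\xi|<1,\ |z|<1\},\qquad \Omega(D')=\{|\xi|+|z|<\sqrt2\}.
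\]
The heat content of the cylinder is the product of those of the unit ball in $\R^3$ and of an interval of length two. By Theorem~\ref{th:nonuniq}, both domains therefore have
\[
H(t)=\frac{128}{\pi^3}\sum_{j\ge1}\ \sum_{k\ge1\text{ odd}}
\frac{e^{-\pi^2(j^2+k^2/4)t}}{j^2k^2}.
\]
As a check, direct integration gives the volume $8\pi/3=H(0+)$ and the boundary area $32\pi/3$ for each of them.

\end{document}
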